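\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pf}{\mathcal{P}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\NCdagger}{\NC^\dagger}
\newcommand{\dd}{d^\dagger}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\tl}[1]{\operatorname{tl}(#1)}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\mcg}{MCG}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[A short proof of the approximation theorem]{A short proof of the approximation theorem\\ for translation lengths on fine curve graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fanoni, Hensel and Le Roux showed that if a surface homeomorphism has dense periodic points, then its stable translation length on the nonseparating fine curve graph can be recovered from the mapping classes it defines relative to finite invariant sets. We give a short proof, which uses no quasigeodesics and needs to approximate the distance of only one pair of curves. We also give a proof of their rationality theorem for the nonseparating curve graph which uses no subsurface projections.
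\end{abstract}

\maketitle

\section{Introduction}

The fine curve graph, introduced by Bowden, Hensel and Webb \cite{BHW}, plays for homeomorphisms of a surface the role that the curve graph plays for mapping classes. Periodic orbits link the two settings: removing finitely many of them turns a homeomorphism into a mapping class of a punctured surface. It is natural to ask how much of the action on the fine graph these mapping classes remember.

Let \(S\) be a closed orientable surface of positive genus and let \(f\in\Homeo(S)\). Following \cite{FHL}, we write \(\tl{f}\) for the stable translation length of \(f\) on the nonseparating fine curve graph \(\NCdagger(S)\), and \(\Pf(f)\) for the collection of finite \(f\)-invariant subsets of \(S\). Each \(P\in\Pf(f)\) gives a mapping class \([f]_P\) of \(S\ssm P\), possibly orientation-reversing, which has a stable translation length \(\tl{[f]_P}\) on the nonseparating curve graph \(\NC(S\ssm P)\). Definitions are recalled in Section~\ref{sec:prelim}.

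Our main purpose is to give a short proof of the approximation theorem of Fanoni, Hensel and Le Roux \cite[Theorem 1.1]{FHL}, which we obtain in a slightly more precise form.

\begin{thm}\label{thm:dense}
Suppose that \(f\) is a homeomorphism of a closed orientable surface \(S\) of positive genus, and that its periodic points are dense. Then
\[\tl{f}=\sup_{P\in\Pf(f)}\tl{[f]_P}.\]
Moreover, \(\tl{[f]_{P_i}}\to\tl{f}\) for every increasing sequence \((P_i)\) in \(\Pf(f)\) with dense union.
\end{thm}

Combined with invariance under cell-like extensions \cite[Theorem 1.2]{FHL}, which we do not revisit, this gives the same supremum formula for all homotopically trivial homeomorphisms of the torus \cite[Corollary 1.3]{FHL}. Cell-like factors with dense periodic points have since been constructed for relative pseudo-Anosov classes in every positive genus \cite{GT}.

The proof in \cite{FHL} constructs a quasi-axis of uniform quality in \(\NCdagger(S)\), carries a long piece of it to a punctured surface by the local approximation lemma of \cite{BHW}, and then applies the local-to-global principle and the Morse lemma. We replace all the arguments about quasigeodesics by the elementary inequality
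\[\tl{g}\geq d(x,g^2x)-d(x,gx)-2\delta,\]
valid for any isometry \(g\) and any point \(x\) of a \(\delta\)-hyperbolic space. Passing to a punctured surface never increases distances, so only the first term on the right has to be approximated. We do this by straightening curves with respect to a fine triangulation, with no need for transversality or bigons. Hyperbolicity of \(\NCdagger(S)\) is not used. Beyond textbook facts, the only input is the uniform hyperbolicity of nonseparating curve graphs \cite{Ras}, on which the original proof also relies. The displayed inequality is taken from Oreg\'on-Reyes \cite{Ore}, who applies it to high powers, as we do, in order to prove that stable length is continuous.

The supremum in Theorem~\ref{thm:dense} is a supremum of rational numbers, by \cite[Theorem 1.4]{FHL}. That result has the longest proof in \cite{FHL}, and in an independent section we simplify it as well.

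\begin{thm}\label{thm:rational}
Let \(\Sigma\) be an orientable surface of finite type and positive genus. If \(\varphi\in\mcg(\Sigma)\) has positive stable translation length on \(\NC(\Sigma)\), then this length is rational, and a positive power of \(\varphi\) preserves a bi-infinite geodesic.
\end{thm}

As in \cite{FHL} and in Bowditch's work on the curve graph \cite{Bow}, the point is to find enough geodesics whose vertices lie in finitely many \(\varphi\)-orbits. We build them greedily, taking the shortest available curve at each step. A compactness argument then replaces subsurface projections, the Bounded Geodesic Image Theorem and the distance formula. Following a Hausdorff limit along a path of curves is an idea that goes back to Kobayashi \cite{Kob} and Luo (see \cite{MM}, and also \cite{BF}). Simplifying geodesics by surgery is central to \cite{BMM}.

\section{Preliminaries}\label{sec:prelim}

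Our surfaces are connected and orientable, have positive genus and empty boundary, and are of finite type. The surface \(S\) is closed, while \(\Sigma\) may have punctures. A curve is a topologically embedded circle. Consecutive vertices of a path in a graph are allowed to coincide.

\subsection*{Isometries of hyperbolic spaces}
A metric space is \emph{\(\delta\)-hyperbolic} if any four of its points satisfy
\[d(x,y)+d(z,w)\leq\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta.\]
For geodesic spaces this is equivalent to thinness of triangles, with constants controlling each other \cite[III.H.1.22]{BH}. The \emph{stable translation length} of an isometry \(g\) is \(\tl{g}=\lim_n d(x,g^nx)/n\), for any point \(x\). By subadditivity,
\begin{equation}\label{eq:subadd}
|k|\tl{g}=\tl{g^k}\leq d(x,g^kx)\qquad\text{for all }k\in\Z.
\end{equation}

The next lemma is \cite[Theorem 1.1]{Ore}. We include the argument given there, which follows \cite[Chapitre 9, Lemme 2.2]{CDP}.

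\begin{lemma}\label{lem:two-steps}
If \(g\) is an isometry of a \(\delta\)-hyperbolic space and \(x\) is any point, then
\[\tl{g}\geq d(x,g^2x)-d(x,gx)-2\delta.\]
\end{lemma}

\begin{proof}
Put \(a_n=d(x,g^nx)\) and \(t=a_2-a_1-2\delta\). We may assume that \(t>0\). For \(n\geq1\), the four-point condition for \(x,g^2x,gx,g^{n+1}x\) reads
\[a_n+t\leq\max\{a_{n-1},a_{n+1}\}.\]
So \(a_n\geq a_{n-1}\) implies \(a_{n+1}\geq a_n+t\). Since \(a_1\geq a_0\), induction gives \(a_{n+1}\geq nt\) for all \(n\).
\end{proof}

\subsection*{Nonseparating (fine) curve graphs}
Call two distinct curves \emph{adjacent} if they are disjoint or, in genus one, if they share at most one point. The graph \(\NCdagger(S)\) has the nonseparating curves of \(S\) as vertices, and its edges join adjacent curves. The graph \(\NC(\Sigma)\) has the homotopy classes of nonseparating curves of \(\Sigma\) as vertices, and its edges join classes with adjacent representatives. Both graphs are connected. We write \(\dd\) for the distance in \(\NCdagger(S)\). If \(\alpha\) and \(\beta\) avoid a finite set \(P\), then \(d_P(\alpha,\beta)\) is the distance between their classes in \(\NC(S\ssm P)\).

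\begin{thm}[Rasmussen {\cite[Theorem 1.1 and Sections 3.1, 4]{Ras}}]\label{thm:uniform}
There is a constant \(\delta\) such that \(\NC(\Sigma)\) is \(\delta\)-hyperbolic for every surface \(\Sigma\).
\end{thm}

If \(\Sigma\) carries a complete hyperbolic metric of finite area, each nonseparating curve \(\alpha\) is homotopic to a unique simple closed geodesic \(\alpha^*\). Straightening creates no intersections (see \cite[Section 1.2]{FM}). In particular, adjacent curves have equal or adjacent geodesic representatives, and \(\alpha^*\) crosses a simple geodesic running between cusps only if \(\alpha\) meets it.

\subsection*{Geodesic laminations}
This material is needed only for Theorem~\ref{thm:rational}. Fix a complete hyperbolic metric of finite area on \(\Sigma\), and write \(\ell\) for length. Laminations are geodesic, compact and nonempty, and to \emph{cross} means to intersect transversely. We use the following classical facts, for which see \cite{CB,CEG,FLP}.

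\begin{enumerate}
\item[(L1)] Only finitely many simple closed geodesics have length below a given bound. Every sequence of simple closed geodesics has a subsequence converging to a lamination in the Hausdorff topology, and tangent directions then converge too. Mapping classes act on laminations, preserving inclusion, crossing and convergence.
\item[(L2)] Every lamination contains a \emph{minimal} one \(\mu\), in which every half-leaf is dense. If \(\mu\) is not a closed geodesic, it fills a connected open subsurface \(Y\supset\mu\) bounded by finitely many (possibly no) simple closed geodesics. This means that \(\mu\) crosses every simple closed geodesic in \(Y\) and every simple geodesic arc running through \(Y\) from boundary to boundary.
\item[(L3)] A pseudo-Anosov class \(\varphi\) has two minimal laminations \(\lambda^\pm\), each of which crosses every simple closed geodesic. For every simple closed geodesic \(a\), as \(k\to\pm\infty\), the length of the geodesic \(\varphi^k(a)\) tends to infinity and all its Hausdorff accumulation points contain \(\lambda^\pm\).
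\end{enumerate}

In (L2) we write \(Y_\mu\) for the closure of \(Y\). If \(\mu\) is a closed geodesic, we set \(Y_\mu=\partial Y_\mu=\mu\). In both cases, a simple closed geodesic which does not cross \(\mu\) crosses no closed geodesic contained in \(Y_\mu\).

\section{Proving the approximation result}

We need two comparisons between distances. The first is the familiar observation that more punctures see more (compare \cite[Lemma 3.6]{BHW}).

\begin{lemma}\label{lem:upper}
Let \(\alpha,\beta\in\NCdagger(S)\), and let \(F\subset P\) be finite sets disjoint from \(\alpha\cup\beta\). Then
\[d_F(\alpha,\beta)\leq d_P(\alpha,\beta)\leq\dd(\alpha,\beta).\]
\end{lemma}

\begin{proof}
Filling in punctures sends paths to paths, which gives the first inequality. For the second, take a path from \(\alpha\) to \(\beta\) in \(\NCdagger(S)\). The union of its curves is nowhere dense. It can therefore be moved off \(P\) by a homeomorphism supported in small disks around the points of \(P\), disjoint from \(\alpha\cup\beta\). The classes of the new curves form a path of the same length in \(\NC(S\ssm P)\).
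\end{proof}

The second comparison is our substitute for the local approximation lemma \cite[Lemma 3.4]{BHW}.

\begin{lemma}\label{lem:lower}
Let \(\alpha,\beta\in\NCdagger(S)\), and let \(E\subset S\) be a dense set disjoint from \(\alpha\cup\beta\). Then there is a finite set \(F\subset E\) such that
\[d_F(\alpha,\beta)\geq\dd(\alpha,\beta)-4.\]
\end{lemma}

\begin{proof}
Let \(\alpha'\) be a parallel copy of \(\alpha\), disjoint from it, and let \(\beta'\) be such a copy of \(\beta\). Triangulate \(S\) so finely that no closed triangle meets both \(\alpha\) and \(\alpha'\), or both \(\beta\) and \(\beta'\). After a small perturbation of the triangulation, its vertex set \(F\) lies in \(E\). Regard the triangles as ideal hyperbolic triangles glued without shearing. This gives \(S\ssm F\) a complete hyperbolic metric of finite area in which the edges are geodesics.

If \(\alpha^*\) meets a triangle, it crosses one of its edges, so \(\alpha\) meets that triangle too. Hence \(\alpha^*\) is disjoint from \(\alpha'\), and \(\dd(\alpha,\alpha^*)\leq2\). Likewise \(\dd(\beta,\beta^*)\leq2\). Finally, the geodesic representatives of a path in \(\NC(S\ssm F)\) form a path in \(\NCdagger(S)\), so \(\dd(\alpha^*,\beta^*)\leq d_F(\alpha,\beta)\).
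\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
For \(P\in\Pf(f)\), Lemma~\ref{lem:upper}, applied to a curve avoiding \(P\) and to its iterates, gives \(\tl{[f]_P}\leq\tl{f}\).

Let \((P_i)\) be an increasing sequence in \(\Pf(f)\) with dense union \(E\). Such sequences exist, since the set of periodic points has a countable dense subset. Among uncountably many disjoint parallel nonseparating curves, some curve \(\alpha\) avoids the countable set \(E\). As \(E\) is invariant, so do all iterates of \(\alpha\).

Fix \(k\geq1\), and let \(F\subset E\) be given by Lemma~\ref{lem:lower} for \(\alpha\) and \(f^{2k}(\alpha)\). For all large \(i\), the set \(P=P_i\) contains \(F\). Apply Lemma~\ref{lem:two-steps} to \([f]_P^k\), with the constant \(\delta\) of Theorem~\ref{thm:uniform}, and then use Lemma~\ref{lem:upper} and the choice of \(F\):
\begin{align*}
k\tl{[f]_P}&\geq d_P(\alpha,f^{2k}(\alpha))-d_P(\alpha,f^k(\alpha))-2\delta\\
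&\geq\dd(\alpha,f^{2k}(\alpha))-\dd(\alpha,f^k(\alpha))-2\delta-4.
\end{align*}
Divided by \(k\), the last expression tends to \(2\tl{f}-\tl{f}=\tl{f}\) as \(k\to\infty\). Therefore \(\liminf_i\tl{[f]_{P_i}}\geq\tl{f}\), and both assertions follow.
\end{proof}

\section{Rationality on \texorpdfstring{\(\NC(\Sigma)\)}{NC}}

We now turn to Theorem~\ref{thm:rational}. Puncturing the closed torus once changes neither its graph nor its mapping class group, so we may give \(\Sigma\) a complete hyperbolic metric of finite area. We identify vertices of \(\NC(\Sigma)\) with their geodesic representatives and write \(d\) for the distance in this graph. The theorem will be deduced from the following finiteness statement.

\begin{prop}\label{prop:finite}
Let \(\varphi\) be pseudo-Anosov with \(\tl{\varphi}>0\), and let \(a\) be a vertex. There is a union \(X\) of finitely many \(\varphi\)-orbits of vertices which contains, for every \(N\geq1\), a geodesic from \(a\) to \(\varphi^N(a)\).
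\end{prop}

Both the deduction and the proof of the proposition use the next lemma. Forgetting punctures, as in its second part, is also the argument of \cite[Lemma 4.2]{FHL}.

\begin{lemma}\label{lem:two-kinds}
Let \(\gamma\) be a simple closed geodesic on \(\Sigma\).
\begin{enumerate}
\item Suppose \(\gamma\) does not bound a punctured disk. Then there are vertices \(b,b'\) not crossing \(\gamma\) such that any two vertices at distance at least two which do not cross \(\gamma\) have \(b\) or \(b'\) as a common neighbor.
\item Suppose \(\gamma\) bounds a closed punctured disk \(D\). Then \(\NC(\Sigma\ssm D)\) embeds isometrically in \(\NC(\Sigma)\), and there is a \(1\)-Lipschitz retraction \(r\) onto it. The curve \(r(x)\) is homotopic to a loop obtained from \(x\) by replacing each arc of \(x\cap D\) with a subarc of \(\gamma\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If \(\gamma\) is nonseparating, take \(b=b'=\gamma\). Otherwise both sides of \(\gamma\) have genus, and we take one vertex on each side. Two vertices as in the statement intersect, so they lie on the same side and miss the vertex chosen on the other.

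(2) Let \(\Sigma'\) be obtained by filling in all punctures of \(D\) but one. The inclusions \(\Sigma\ssm D\subset\Sigma\subset\Sigma'\) induce \(1\)-Lipschitz maps
\[\NC(\Sigma\ssm D)\longrightarrow\NC(\Sigma)\longrightarrow\NC(\Sigma').\]
Their composition is an isomorphism, because \(\Sigma\ssm D\hookrightarrow\Sigma'\) is isotopic to a homeomorphism. This gives the isometric embedding and the retraction. The description of \(r(x)\) holds because a simple arc across a once-punctured disk is homotopic, relative to its endpoints, to a subarc of the boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Put \(\tau=\tl{\varphi}>0\). It is enough to find a vertex \(c\) and \(m\geq1\) with
\begin{equation}\label{eq:goal}
d(c,\varphi^m(c))=m\tau.
\end{equation}
Indeed, \(\tau\) is then rational, and by \eqref{eq:subadd} the \(\varphi^m\)-translates of a geodesic from \(c\) to \(\varphi^m(c)\) concatenate to a geodesic. We argue by induction on the number of punctures.

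If \(\varphi\) is not pseudo-Anosov, then by the Nielsen--Thurston classification a power of \(\varphi\) fixes a simple closed geodesic \(\gamma\). This power has no bounded orbit, so by Lemma~\ref{lem:two-kinds}(1) the geodesic \(\gamma\) bounds a disk \(D\), necessarily with at least two punctures. The power acts on the isometrically embedded subgraph \(\NC(\Sigma\ssm D)\), and the inductive hypothesis gives \eqref{eq:goal}.

If \(\varphi\) is pseudo-Anosov, take \(a\) and \(X\) as in Proposition~\ref{prop:finite}. We conclude by the usual argument for cycles of minimal mean weight (compare \cite{Kar}). Let \(M\) be the number of orbits in \(X\), put \(K=\lceil M/\tau\rceil\), and set
\[\rho=\min\left\{\frac{d(c,\varphi^m(c))}{m}\ :\ c\in X,\ 1\leq m\leq K\right\}\geq\tau.\]
We claim that every path \(c_0,\dots,c_L\) in \(X\) from \(a\) to \(\varphi^N(a)\), with \(N\in\Z\), satisfies
\[\rho|N|\leq L+\rho K.\]
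If \(L\leq M\), then \(|N|\leq K\) by \eqref{eq:subadd}. Otherwise \(c_j=\varphi^k(c_i)\) for some \(0\leq i<j\leq M\) and \(k\in\Z\). Again \(|k|\leq K\), so \(\rho|k|\leq j-i\). The path
\[c_0,\dots,c_i,\varphi^{-k}(c_{j+1}),\dots,\varphi^{-k}(c_L)\]
has length \(L-(j-i)\) and ends at \(\varphi^{N-k}(a)\), so the claim follows by induction on \(L\). Applying it to the geodesics of Proposition~\ref{prop:finite} and letting \(N\to\infty\) gives \(\rho\leq\tau\). Thus \(\rho=\tau\), which is \eqref{eq:goal}.
\end{proof}

It remains to prove Proposition~\ref{prop:finite}. We say that a sequence \((x_n)\) of simple closed geodesics \emph{winds on} a minimal lamination \(\mu\) if \(\ell(x_n)\to\infty\) and \(x_n\) converges to a lamination containing \(\mu\). A constant sequence never winds. The first step is to see that winding passes to neighbors.

\begin{lemma}\label{lem:propagate}
Suppose \((x_n)\) winds on \(\mu\). For each \(n\), let \(y_n\) be a simple closed geodesic which crosses \(\mu\) and crosses \(x_n\) at most once. Then a subsequence of \((y_n)\) winds on \(\mu\).
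\end{lemma}

\begin{proof}
Pass to a subsequence converging to a lamination \(\nu\), which must meet \(\mu\). Suppose an open leaf segment \(\sigma\) of \(\nu\) crosses \(\mu\). By recurrence, a leaf of \(\mu\), parametrized by the real line, crosses \(\sigma\) at two different times. As \(\ell(x_n)\to\infty\), a piece of this leaf containing both times in its interior is a limit of embedded subarcs of \(x_n\). Also \(\sigma\) is a limit of segments of \(y_n\). So \(x_n\) and \(y_n\) cross twice for large \(n\), a contradiction.

Thus \(\nu\) meets \(\mu\) without crossing it. They share a leaf, and \(\mu\subset\nu\) by minimality. No \(y_n\) equals \(\nu\), since \(y_n\) crosses \(\mu\). Hence no term of the subsequence is repeated infinitely often, and \(\ell(y_n)\to\infty\).
\end{proof}

Next, a given lamination can only be wound on near a bounded part of a pseudo-Anosov orbit.

\begin{lemma}\label{lem:few-balls}
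Let \(\varphi\) be pseudo-Anosov, \(a\) a vertex and \(R\) a positive integer. Let \(B_k\) be the set of vertices within distance \(R\) of \(\varphi^k(a)\). Given a minimal lamination \(\mu\), there are only finitely many \(k\) for which \(B_k\) contains a sequence winding on \(\mu\).
\end{lemma}

\begin{proof}
Fix a simple closed geodesic \(\gamma\subset Y_\mu\). Suppose \(B_k\) contains a sequence winding on \(\mu\), and join its terms to \(\varphi^k(a)\) by paths of length \(R\). If all vertices of \(B_k\) crossed \(\mu\), then \(R\) applications of Lemma~\ref{lem:propagate} would show that the constant sequence \(\varphi^k(a)\) winds on \(\mu\). So some \(z_k\in B_k\) does not cross \(\mu\), and hence does not cross \(\gamma\).

Suppose this happens for infinitely many \(k\). By (L3), a subsequence of the corresponding \(\varphi^k(a)\) winds on \(\lambda^+\) or \(\lambda^-\), which every simple closed geodesic crosses. Apply Lemma~\ref{lem:propagate} along paths of length \(R\) from \(\varphi^k(a)\) to \(z_k\), and once more from \(z_k\) to \(\gamma\). We find that the constant sequence \(\gamma\) winds, which is absurd.
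\end{proof}

Finally, winding curves can be shortened without leaving the geodesics of the graph.

\begin{lemma}\label{lem:shorten}
Suppose a sequence of vertices \((x_n)\) winds on \(\mu\), and \(x_n\) lies on a geodesic between vertices \(u_n,v_n\) which do not cross \(\mu\). Then for all large \(n\) there is a vertex \(x_n'\) with
\[d(u_n,x_n')\leq d(u_n,x_n),\qquad d(x_n',v_n)\leq d(x_n,v_n),\qquad \ell(x_n')<\ell(x_n).\]
\end{lemma}

\begin{proof}
A simple closed geodesic which neither equals nor crosses \(\mu\) avoids a fixed neighborhood of \(\mu\). This follows from (L2), or from the collar lemma if \(\mu\) is closed. So for large \(n\) the curve \(x_n\) crosses \(\mu\). In particular it differs from \(u_n\) and \(v_n\), and \(d(u_n,v_n)\geq2\).

Suppose some simple closed geodesic \(\gamma\subset Y_\mu\) does not bound a punctured disk. Neither \(u_n\) nor \(v_n\) crosses \(\gamma\), so we can take for \(x_n'\) one of the two fixed vertices of Lemma~\ref{lem:two-kinds}(1).

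Otherwise \(Y_\mu\) is planar and each component of \(\partial Y_\mu\) bounds a punctured disk. As \(\Sigma\) has genus, one of these disks, say \(D\), contains \(Y_\mu\). Put \(\gamma=\partial D\). The curves \(u_n,v_n\) are nonseparating and do not cross \(\gamma\), so they miss \(D\). With \(r\) as in Lemma~\ref{lem:two-kinds}(2), the vertex \(x_n'=r(x_n)\) therefore satisfies the two distance inequalities. Since \(x_n\) is nonseparating and crosses \(\mu\), the set \(x_n\cap D\) is a nonempty union of arcs. It suffices to show that for large \(n\) all of them are longer than \(\gamma\).

If not, a subsequence of such arcs, of length at most \(\ell(\gamma)\), converges to a segment \(\sigma\subset D\) of a leaf of \(\lim x_n\), with endpoints on \(\gamma\). Geodesics form no bigons, so each of these arcs leaves a fixed collar of \(\gamma\). Thus \(\sigma\not\subset\gamma\), and the leaf crosses \(\gamma\). It then crosses \(\mu\): either \(\mu=\gamma\), or an initial part of \(\sigma\) runs through \(Y_\mu\) from boundary to boundary. This is impossible, because the lamination \(\lim x_n\) contains \(\mu\).
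\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
By \eqref{eq:subadd}, the orbit of \(a\) is a quasigeodesic. By the Morse lemma \cite[III.H.1.7]{BH}, there is an integer \(R\geq1\) such that every geodesic between two points of this orbit has its vertices in the union of the balls \(B_k\) of Lemma~\ref{lem:few-balls}.

Between any two points of the orbit we build a \emph{greedy geodesic} \((c_j)\), as follows. Having reached \(c_j\), choose \(k_j\) with \(c_j\in B_{k_j}\). If \(c_j\) is not the terminal point, consider its neighbors which are closer to the terminal point, and let \(c_{j+1}\) be one of them minimizing \(\ell(\varphi^{-k_j}(c_{j+1}))\). Greedy geodesics remain greedy if we shift the index \(j\), or if we apply \(\varphi^k\) and add \(k\) to every \(k_j\). By (L1), it is enough to bound \(\ell(\varphi^{-k_j}(c_j))\) uniformly over all greedy geodesics and all \(j\).

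Suppose there is no such bound. Then there are greedy geodesics \((c_j^n)_j\), with integers \((k_j^n)_j\), such that \(k_0^n=0\) and \(\ell(c_0^n)\to\infty\). We pass to subsequences in \(n\) freely, and so assume that \((c_0^n)_n\) winds on a minimal lamination \(\mu\). Since \(d(c_0^n,c_j^n)=|j|\), we have
\begin{equation}\label{eq:indices}
|k_j^n|\tl{\varphi}-2R\ \leq\ |j|\ \leq\ |k_j^n|\,d(a,\varphi(a))+2R.
\end{equation}

Consider an index \(j\) for which \((c_j^n)_n\) winds on \(\mu\). By the first inequality in \eqref{eq:indices}, we may assume that \(k_j^n=k\) is independent of \(n\). Lemma~\ref{lem:few-balls} and the second inequality give \(|j|\leq J\), for a constant \(J\) depending only on \(\varphi,a,R\) and \(\mu\). Moreover \(B_k\) contains only finitely many points of the orbit of \(a\), so for large \(n\) the vertex \(c_j^n\) is not an endpoint of its geodesic. By Lemma~\ref{lem:propagate} we may assume that either \((c_{j+1}^n)_n\) winds on \(\mu\) or none of its terms crosses \(\mu\). The same holds for \((c_{j-1}^n)_n\).

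Moving away from \(j=0\) in both directions, we therefore find after finitely many steps indices \(p<0<q\) such that no \(c_p^n\) or \(c_q^n\) crosses \(\mu\), while \((c_{p+1}^n)_n\) winds on \(\mu\). By \eqref{eq:indices} we may assume that \(k_p^n\) is constant. After applying one power of \(\varphi\) to \(\mu\) and to all the geodesics, we have \(k_p^n=0\). For large \(n\), Lemma~\ref{lem:shorten} now gives a vertex \(x\) with
\[d(c_p^n,x)\leq1,\qquad d(x,c_q^n)\leq q-p-1,\qquad \ell(x)<\ell(c_{p+1}^n).\]
So \(x\) is a neighbor of \(c_p^n\), closer to the terminal point, and shorter than \(c_{p+1}^n\). This contradicts the greedy choice.
\end{proof}

\end{document}
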